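# Self-organized criticality in the Stigler–Luckock order book

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stigler–Luckock model of a limit order book, and prove that inside its competitive window it converges to a unique stationary state. This was assumed by Luckock (2003) and conjectured by Swart (2018). The stationary book is a factor of the Poisson process of orders. Its shape at the two ends of the window is governed by a pair of correlated Brownian motions, which proves the universality conjecture of Formentin and Swart for this model. We also find the exact power-law tail of the time for which an order waits. Finally, we show that the model confined to the window is transient whenever limit orders can cross, even though it has an invariant law.

*AMS subject classifications.* Primary 60K35; secondary 60K25, 60G55, 60F17.

*Key words and phrases.* Limit order book, self-organized criticality, priority queue, invasion percolation, Poisson factor.

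## 1. Introduction

The Stigler–Luckock model describes a market in which traders submit orders for one unit of a good, at independent random prices. Stigler [9] introduced it in 1964, and Luckock [8] found it again, in general form, in 2003. An order that can be matched is matched at once with the best available offer. Any other order waits.

Let $D,S:[0,1]\to[0,\infty)$ be continuous, and positive on $(0,1)$, with the *demand* $D$ nonincreasing and the *supply* $S$ nondecreasing. The orders form a Poisson process $\mathcal P$ of points (time, price) in $\mathbb R\times[0,1]$. Buy orders with price at least $x$ arrive at rate $D(x)$, and sell orders with price at most $x$ arrive at rate $S(x)$. We write $|dD|$ for the measure $-dD$.

A *window* is an interval $W=(a,b)\subseteq(0,1)$. A *book* on $W$ is a collection of *bids* and *asks* with prices in $W$, in which every bid is below every ask. We require that there be finitely many bids above any $x>a$, and finitely many asks below any $y<b$. We view a book as a signed measure $X$, with mass $+1$ at each bid and $-1$ at each ask. Let $m^-(X)$ be the highest bid (or $a$ if there is none) and $m^+(X)$ the lowest ask (or $b$ if there is none). The *model on $W$* is the following procedure.

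> **For each** order, in order of arrival, with price $u$:
>
> **1.** If it is a buy order, let $p=u\wedge m^+(X)$. If $p\in W$, add a unit mass at $p$.
>
> **2.** If it is a sell order, let $p=u\vee m^-(X)$. If $p\in W$, subtract a unit mass at $p$.

We say that the order *acts at* $p$. The Stigler–Luckock model is the model on $(0,1)$.

Simulations suggest that the model on $(0,1)$ selects a smaller window by itself. Bids below this *competitive window* and asks above it accumulate forever, while inside it the book settles into equilibrium. Luckock assumed that this is so, and computed the window. To describe his answer, call $(a,b)$ *regular* if $S(a)>0$ and $D(b)>0$, and in this case set

$$
\frac1\kappa=\frac1{S(b)D(b)}+\int_a^b\frac{dS}{S^2D}=\frac1{S(a)D(a)}+\int_a^b\frac{|dD|}{SD^2},\qquad T=\frac{\kappa}{S(a)}+\frac{\kappa}{D(b)}. \tag{1}
$$

(The two expressions for $1/\kappa$ agree, as one sees by integrating $d(1/SD)$.) We call a regular window

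- *stable* if $T>\max(D(a),S(b))$;
- *admissible* if $T>\max(D(z),S(z))$ for all $z\in(a,b)$;
- *critical* if it is admissible and $T=D(a)=S(b)$.

For a critical window we write $V$ for the common value. The competitive window is a critical window with $V<\min(D(0),S(1))$. Luckock's prediction for the equilibrium probabilities $\mathbf P\{m^-\le z\}$ and $\mathbf P\{m^+\ge z\}$ is

$$
f(z)=D(z)\left(\frac{T-D(a)}{S(a)D(a)}+T\int_a^z\frac{|dD|}{SD^2}\right),\qquad g(z)=\frac{T-S(z)f(z)}{D(z)}. \tag{2}
$$

The closest rigorous work is due to Kelly and Yudovina [6] and to Swart [10]. Kelly and Yudovina proved that $\liminf m^-$ and $\limsup m^+$ are deterministic. When the prices have densities bounded away from zero and infinity, they identified these limits and obtained (2) as a time average. Swart proved that the model on a regular window is positive recurrent exactly when the window is stable. The competitive window just fails to be stable, so this leaves Luckock's assumption open. Swart conjectured [10, Sections 1.2 and 1.6] that an invariant law exists in the boundary case too, and that inside the competitive window the model on $(0,1)$ converges to it.

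Our approach comes from the work of Addario-Berry, Griffiths and Kang [1] on invasion percolation. They redraw invasion of the Poisson-weighted infinite tree as a priority queue whose customers are the points of a planar Poisson process. The state of that queue is found by looking backward in time and comparing the number of points in a box with the length of the box. Sending the starting time to $-\infty$ then gives a stationary critical object which is a *factor*, that is, a deterministic function, of the points.

An order book consists of two such queues, each served by the arrivals of the other. We show that the box description survives this interaction, up to a small error, if the length of a box is replaced by the increment of a suitable martingale.

Given $x,y\in W$, say that two books *agree at $(x,y)$* if they have the same bids above $x$ and the same asks below $y$. Two processes *merge in $W$* if, for all $x,y\in W$, the probability that they agree at $(x,y)$ at time $t$ tends to one as $t\to\infty$. Our first result constructs the equilibrium.

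**Theorem 1.** *The model on a regular window $W$ has an invariant law if and only if $W$ is admissible. In that case there is a process $(X^\infty_t)_{t\in\mathbb R}$ of books on $W$, driven by $\mathcal P$, such that:*

*(a) $X^\infty_t$ is a function of the orders up to time $t$, and this function commutes with time shifts;*

*(b) the model on $W$, started from any book, merges with $X^\infty$ in $W$.*

*In particular, the invariant law is unique.*

The condition conjectured in [10] is $T\ge\max(D(a),S(b))$. It differs from admissibility only if $D$ equals $T$ on an interval starting at $a$, or $S$ equals $T$ on an interval ending at $b$. Theorem 1 shows that these degenerate cases are the only exceptions.

**Theorem 2.** *Let $W$ be critical, with $V<\min(D(0),S(1))$. Then the model $X$ on $(0,1)$, started from any book, merges with $X^\infty$ in $W$. Furthermore, almost surely*
$$\limsup_{t\to\infty}D(m^-(X_t))=\limsup_{t\to\infty}S(m^+(X_t))=V.$$

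The hypotheses of Swart's convergence conjecture guarantee that such a window exists [10, Lemma 6], so Theorem 2 proves that conjecture. Its second assertion removes the density assumptions of [6]. We do not treat the case in which the competitive window reaches an end of $[0,1]$, except as far as Theorem 1 covers it.

We next describe the critical behavior of $X^\infty$. Let $N^-_t(\eta)$ be the number of bids of $X_t^\infty$ at prices where $D<V-\eta$. Let $N^+_t(\eta)$ be the number of asks at prices where $S<V-\eta$. Set

$$
q=\frac{S(a)}{S(a)+D(b)},\qquad \nu=\int_a^b\Big(\frac{\kappa}{SD}\Big)^2\big(g\,|dD|+f\,dS\big).
$$

Let $(B^-,B^+)$ be a two-sided planar Brownian motion with covariance matrix

$$
\Sigma=\begin{pmatrix}2Vq^2+\nu&\nu-2Vq(1-q)\\ \nu-2Vq(1-q)&2V(1-q)^2+\nu\end{pmatrix},
$$

and for $\theta>0$ let
$$H^\pm_t(\theta)=\sup_{s\le t}\big(B^\pm_t-B^\pm_s-\theta(t-s)\big).$$

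**Theorem 3.** *Let $W$ be critical. As $\varepsilon\downarrow0$,*
$$\big(\varepsilon N^-_{t/\varepsilon^2}(\varepsilon\theta),\ \varepsilon N^+_{t/\varepsilon^2}(\varepsilon\theta)\big)\ \stackrel{d}{\to}\ \big(H^-_t(\theta),H^+_t(\theta)\big),$$
*for the topology of uniform convergence on compact sets of $(t,\theta)\in\mathbb R\times(0,\infty)$.*

Formentin and Swart [3] obtained the limiting shape $\theta\mapsto H_0(\theta)$ for a one-sided priority queue. They conjectured that it is universal in a class of models which includes the Stigler–Luckock model. Theorem 3 proves this for the latter model, jointly at both ends of the window and jointly in time.

Now add to the stationary process one buy order at time $0$, whose price is that of a typical buy order conditioned to exceed $a$. Let $\tau$ be the time at which it is matched.

**Theorem 4.** *If $W$ is critical, then as $t\to\infty$,*
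$$\mathbf P\{\tau>t\}\sim\frac{2}{3V}\sqrt{\frac{2\Sigma_{11}}{\pi t}}.$$

The exponent is the one known for one-sided priority queues [4]. Our last result has no one-sided analog. Say that *limit orders can cross* if some $z\in W$ has $S(z)>S(a)$ and $D(z)>D(b)$.

**Theorem 5.** *Let $W$ be critical, and suppose that limit orders can cross. In the model on $W$ started from a finite book, the number of waiting orders tends to infinity almost surely.*

If limit orders cannot cross, the two sides of the book are independent critical queues, and the empty book is recurrent. Theorems 1 and 5 are compatible because $X_t^\infty$ has infinitely many orders, accumulating at $a$ and $b$.

We mention that the corresponding stationarity problem for the Bak–Sneppen model was recently solved by Hénard [5], by different methods.

### 1.1. The uniform model

If $D(x)=1-x$ and $S(x)=x$, the competitive window is $(1-V,V)$, where $V\approx0.7822$ solves $V\log(V/(1-V))=1$. Here
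$$f(z)=V\Big(1+(1-z)\log\frac z{1-z}\Big),\qquad q=\frac12,\qquad \nu\approx0.1147.$$
Each of $B^-$ and $B^+$ has variance about $0.506$ per unit time, their correlation is about $-0.546$, and $\sqrt t\,\mathbf P\{\tau>t\}$ tends to about $0.484$.

### 1.2. Outline

Section 2 is deterministic. It compares books on different windows, assigns weights to orders, and proves the box inequalities. Section 3 collects the facts about Poisson order flow that we need. In Section 4 we trap the book between two stable books and deduce Theorems 1 and 2. We then apply the box inequalities to prove Theorems 3 and 4. Section 5 proves Theorem 5.

## 2. Redrawing the order book

In this section the orders are any points with distinct times, finitely many in each bounded time interval. Reflecting the price axis exchanges buying with selling, and "by symmetry" always refers to this reflection.

### 2.1. Books on different windows

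The next lemma is a version of the monotonicity used in [6].

**Lemma 6.** *Let $X$ and $X'$ follow the models on $(a,b)$ and $(a',b')$, where $a\le a'<b\le b'$. Suppose they receive the same orders, except that $X$ may receive additional sell orders and $X'$ additional buy orders. If $X\le X'$ on $(a',b)$ at some time, then this holds at all later times. Whenever it holds, $m^\pm(X)\le m^\pm(X')$.*

*Proof.* Suppose $X\le X'$ on $(a',b)$. If $m^+(X')<b$, then this ask of $X'$ is also an ask of $X$. Otherwise $m^+(X)\le b\le m^+(X')$. In either case $m^+(X)\le m^+(X')$, and the claim for $m^-$ follows by symmetry.

A common buy order therefore acts at $p$ in $X$ and at $p'\ge p$ in $X'$. It can only destroy the inequality if $p<p'$ and $p\in(a',b)$. But then $p=m^+(X)<m^+(X')$, so before the order $X(\{p\})\le-1$ and $X'(\{p\})\ge0$, and the inequality survives. Common sell orders are handled by symmetry. Additional orders only decrease $X$ or increase $X'$. ∎

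### 2.2. Weights

Fix a regular window $(a,b)$, and for $z\in[a,b]$ let

$$
\beta(z)=1-\kappa\int_a^z\frac{dS}{S^2D},\qquad \alpha(z)=\kappa\int_z^b\frac{|dD|}{SD^2},\qquad\delta=\beta-\alpha .
$$

Both $\alpha$ and $\beta$ are nonincreasing, with $\beta(a)=1$ and $\alpha(b)=0$. By (1),

$$
\delta=\frac{\kappa}{SD},\qquad S\,d\beta=-\delta\,dS,\qquad D\,d\alpha=\delta\,dD. \tag{3}
$$

Thus $0\le\alpha<\beta\le1$, and $\delta_*=\min\delta$ is positive. Weights of this kind underlie Swart's Lyapunov function [10].

Suppose that bids carry weight $\varphi$ and asks carry weight $-\psi$, where $\varphi$ and $\psi$ are continuous and of bounded variation. Define

$$
I_{\varphi,\psi}(m)=\int_a^m\varphi\,|dD|+\psi(m)D(m),\qquad J_{\varphi,\psi}(m)=\varphi(m)S(m)+\int_m^b\psi\,dS .
$$

Under Poisson order flow, if the book has both bids and asks, then buy orders raise the total weight at mean rate $I_{\varphi,\psi}(m^+)$. Sell orders lower it at mean rate $J_{\varphi,\psi}(m^-)$. Finally, let

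$$
j(m^-,m^+)=\int_a^{m^+}\delta^2|dD|+\int_{m^-}^b\delta^2\,dS,\qquad \beta_1(z)=-2\int_a^z\delta\,d\beta,\qquad\alpha_1=\beta_1+\delta^2 .
$$

**Lemma 7.** *If the window is critical, then for all $m^-,m^+\in[a,b]$:*

*(a) $I_{\beta,\alpha}(m^+)=J_{\beta,\alpha}(m^-)=qV$;*

*(b) $I_{\beta^2,\alpha^2}(m^+)+J_{\beta^2,\alpha^2}(m^-)=2q^2V+j(m^-,m^+)$;*

*(c) $I_{\beta_1,\alpha_1}(m^+)-J_{\beta_1,\alpha_1}(m^-)-j(m^-,m^+)$ is a constant.*

*Proof.* We have
$$dI_{\varphi,\psi}=(\psi-\varphi)\,dD+D\,d\psi,\qquad dJ_{\varphi,\psi}=(\varphi-\psi)\,dS+S\,d\varphi.$$
By (3), both differentials vanish for $(\beta,\alpha)$. For $(\beta^2,\alpha^2)$ they equal $\delta^2|dD|$ and $-\delta^2dS$. Since $d\alpha_1=-2\delta\,d\alpha$, for $(\beta_1,\alpha_1)$ they equal $\delta^2|dD|$ and $\delta^2dS$.

Since $T=V$, we have $\kappa/D(b)=qV$ and $\kappa/S(a)=(1-q)V$. Hence $\alpha(a)=\beta(b)=q$ by (3). Evaluating $I$ at $a$ and $J$ at $b$ gives the constants in (a) and (b). ∎

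Fix $x<y$ in $W$. Given a book, let $N^-$ be the number of bids above $x$ and $N^+$ the number of asks below $y$. Set

$$
F=\sum_{\text{bids}>x}\beta-\sum_{\text{asks}<y}\alpha,\qquad G=\sum_{\text{asks}<y}(1-\alpha)-\sum_{\text{bids}>x}(1-\beta).
$$

For a finite book we also allow $(x,y)=(a,b)$. Note that $|F|,|G|\le\max(N^-,N^+)$, and that

$$
N^--F=N^+-G=E,\qquad\text{where }E=\sum_{\text{bids}>x}(1-\beta)+\sum_{\text{asks}<y}\alpha\ \ge0. \tag{4}
$$

**Lemma 8.** *For any book, $\delta_*\max(N^-,N^+)\le\max(F,G)$.*

*Proof.* Evaluate $\alpha$, $\beta$ and $\delta$ at $m^-$. Every bid is at most $m^-$ and every ask exceeds it, so by monotonicity
$$F\ge\beta N^--\alpha N^+,\qquad G\ge(1-\alpha)N^+-(1-\beta)N^-.$$
Therefore $(1-\alpha)F+\alpha G\ge\delta N^-$ and $(1-\beta)F+\beta G\ge\delta N^+$. ∎

### 2.3. Boxes

Consider a trajectory $(X_t)$ of the model on $W$. An order which creates or removes a bid at $p$ is given the weight $w=\beta(p)$. One which creates or removes an ask at $p$ is given the weight $w=\alpha(p)$. Let $(M^-(s,t],M^+(s,t])$ be the sum, over the orders that change the book during $(s,t]$, of

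$$
(w,\,w-1)\ \text{ for a buy order},\qquad(-w,\,1-w)\ \text{ for a sell order}.
$$

**Definition 9.** Let $A^-(s,t]$ be the number of buy orders in the box $(s,t]\times(a,x]$. Let $A^+(s,t]$ be the number of sell orders in the box $(s,t]\times[y,b)$. Set
$$Z^-=M^--\beta(x)A^-+\alpha(y)A^+,\qquad Z^+=M^+-(1-\alpha(y))A^++(1-\beta(x))A^-.$$
The price $x$ is *sheltered on $(s,t]$* if $m^+(X_s)>x$ and no sell order in $(s,t]$ acts at or below $x$.

If there is a bid above $x$ throughout $[s,t]$, then $x$ is sheltered on $(s,t]$. Let $R(s,t]$ be the number of asks removed from $[y,b)$ during $(s,t]$.

**Lemma 10.** *(a) For all $s\le t$,*
$$F_t-F_s\ge M^-(s,t]-A^-(s,t]-\alpha(y)R(s,t].$$

*(b) If $x$ is sheltered on $(s,t]$, then $F_t-F_s\le Z^-(s,t]$.*

*(c) If each of $N^-$ and $N^+$ vanishes at some time before $t$, then*
$$F_t\le1+\sup_{s\le t}Z^-(s,t],\qquad G_t\le1+\sup_{s\le t}Z^+(s,t].$$

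*Proof.* The increment $F_t-F_s$ equals $M^-(s,t]$, minus the increase in the total $\beta$-weight of the bids in $(a,x]$, plus the increase in the total $\alpha$-weight of the asks in $[y,b)$. The first increase is at most $A^-$. The second lies between $-\alpha(y)R$ and $\alpha(y)A^+$. This proves (a).

If $x$ is sheltered, then every buy order in the lower box becomes a bid, and no bid in $(a,x]$ is removed. The first increase is then at least $\beta(x)A^-$, which proves (b).

For (c), if $N^-_t=0$ then $F_t\le0$. Otherwise, let $s\le t$ be the last time at which $N^-$ jumped from $0$ to $1$. Then $F_s\le1$, and (b) applies. The bound on $G_t$ follows by symmetry. ∎

## 3. Poisson order flow

From now on the orders are those of $\mathcal P$.

### 3.1. Two results on stationary books

The first result is due to Luckock [8]; see also [10, Theorem 1]. We include the proof, since we use the equations as well as their solution.

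**Lemma 11.** *Under any invariant law of the model on a regular window, $\mathbf P\{m^-\le z\}=f(z)$ and $\mathbf P\{m^+\ge z\}=g(z)$. Both functions are then positive on $W$, and*
$$S\,df=g\,|dD|,\qquad-D\,dg=f\,dS. \tag{5}$$

*Proof.* For this proof let $f$ and $g$ denote the two probabilities. The number of bids in a compact subinterval of $W$ is stationary and has integrable increments, so its increments have mean zero. Hence, on $W$,
$$S(z)\,\mathbf P\{m^-\in dz\}=\mathbf P\{m^+>z\}\,|dD|(z),$$
and there is a symmetric identity for asks. It follows that $f$ and $g$ are continuous on $[a,b]$ and satisfy (5). Also $f(b)=g(a)=1$.

By (5), $Sf+Dg$ is a constant $K$, and $d(f/D)=K|dD|/(SD^2)$. Since $g(a)=1$, this gives (2) with $K$ in place of $T$. The condition $f(b)=1$ then reads $1/D(b)=K/\kappa-1/S(a)$, so $K=T$.

Finally, the finitely many bids above any $z\in W$ can all be removed by a run of sell orders with prices at most $a$. Thus $f(z)>0$, and by symmetry $g(z)>0$. ∎

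It follows from (1) that $T-D(a)$ and $T-S(b)$ have the same signs as, respectively,

$$
\Lambda^-(a,b)=\frac1{D(a)D(b)}-\int_a^b\frac{|dD|}{SD^2},\qquad\Lambda^+(a,b)=\frac1{S(a)S(b)}-\int_a^b\frac{dS}{S^2D}.
$$

So a regular window is stable exactly when both of these are positive.

**Theorem 12** ([10], Proposition 2 and Theorem 3). *On a regular window with $\Lambda^->0$ and $\Lambda^+>0$, the model has an invariant law concentrated on finite books. From any finite initial book it converges to this law in total variation.*

This is stated in [10] for the chain observed at the arrival times. Since orders arrive at a constant rate, it also holds in continuous time.

**Corollary 13.** *On a stable window there is a stationary process $(Y_t)_{t\in\mathbb R}$ of finite books, driven by the orders, with the following properties.*

*(a) The model started at time $s$, from a finite book independent of the later orders, almost surely equals $Y$ at all large times.*

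*(b) If the model is started empty at time $s$, the probability that it equals $Y_t$ at time $t$ tends to one as $s\to-\infty$.*

*(c) Almost surely, $Y$ is empty at arbitrarily large positive and negative times.*

*Proof.* Take a two-sided stationary version $Y$, jointly with the orders that drive it, and let $X$ be as in (a). By Theorem 12, the total number of orders in $X_t$ and $Y_t$ is tight. Its lower limit along integer times is therefore almost surely finite.

Two books with at most $k$ orders are both emptied by $k$ buy orders with prices at least $b$, followed by $k$ sell orders with prices at most $a$. By the conditional Borel–Cantelli lemma, $X$ and $Y$ are at some time both empty. This proves (a), and (b) follows by stationarity. By (b), $Y$ is a factor of the orders and hence ergodic. Since $Y_0$ is empty with positive probability, (c) follows. ∎

### 3.2. The book outside the competitive window

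**Lemma 14.** *In the setting of Theorem 2, let $x,y\in(0,1)$ satisfy $D(x)>V$ and $S(y)>V$. Almost surely, at all large times $X_t$ has a bid above $x$ and an ask below $y$.*

*Proof.* Extend the weights of $W$ to $[0,1]$ by

$$
\beta=\begin{cases}0&\text{on }[0,x],\\ 1&\text{on }(x,a],\\ qV/S&\text{on }[b,1],\end{cases}\qquad\qquad
\alpha=\begin{cases}1-(1-q)V/D&\text{on }[0,a],\\ 0&\text{on }[b,1].\end{cases}
$$

These take values in $[0,1]$. Let $\widehat F=\sum_{\text{bids}}\beta-\sum_{\text{asks}}\alpha$. This is a finite sum, and it is at most the number of bids above $x$.

If $m^+=m$, buy orders raise $\widehat F$ at mean rate $\int_0^m\beta\,|dD|+\alpha(m)D(m)$. For $x\le m\le b$ this equals $D(x)-V+qV$, by Lemma 7(a) and the choice of $\alpha$. For all other $m$ it is at least as large.

If $m^-=m$, sell orders lower $\widehat F$ at mean rate $\beta(m)S(m)+\int_m^1\alpha\,dS$. For $m\ge a$ this equals $qV$. For $m<a$ it is at most $S(a)+\int_a^b\alpha\,dS=qV$.

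The drift of $\widehat F$ is thus always at least $D(x)-V>0$. Its jumps are bounded and occur at a bounded rate, so $\widehat F_t\to\infty$ by the strong law for martingales. The claim about asks follows by symmetry. ∎

### 3.3. Shifting the window

Replacing $D$ by $D+\lambda$ amounts to adding buy orders of price $1$ at rate $\lambda$. The next lemma makes an admissible window stable by changes which, in the sense of Lemma 6, all push the book in the same direction.

**Lemma 15.** *Let $W$ be admissible. There are $x_n\downarrow a$ with $x_n\in W$, numbers $\lambda_n\downarrow0$, and a nonincreasing sequence $b_n\ge b$, such that $(x_n,b_n)$ is stable for the demand $D+\lambda_n$. The corresponding functions (2) converge to $f$ and $g$ pointwise on $W$. In the setting of Theorem 2 we may also require $b_n<1$ and $S(b_n)>V$.*

*Proof.* In the setting of Theorem 2 let $\bar b=\max\{z:S(z)=V\}<1$, and otherwise let $\bar b=b$. In the former case $\Lambda^+(a,\bar b)=\Lambda^+(a,b)=0$. So in both cases $(a,\bar b)$ has the same value of $T$ as $(a,b)$. For $x\in W$,

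$$
\Lambda^-(x,\bar b)-\Lambda^-(a,\bar b)=\int_a^x\Big(\frac1{D(\bar b)}+\frac1S\Big)\frac{|dD|}{D^2},
$$

$$
\Lambda^+(x,\bar b)-\Lambda^+(a,\bar b)=\int_a^x\Big(\frac1D-\frac1{S(b)}\Big)\frac{dS}{S^2}.
$$

Either $\Lambda^-(a,\bar b)>0$, or it vanishes and $D(a)=T>D(x)$. In both cases $\Lambda^-(x,\bar b)>0$. Either $\Lambda^+(a,\bar b)>0$, or it vanishes and $S(b)=T\ge D$ on $W$. In both cases $\Lambda^+(x,\bar b)\ge0$ for $x$ close to $a$.

Now replace $D$ by $D+\lambda$. The integral in the definition of $\Lambda^+$ either is zero or strictly decreases, so $\Lambda^+(x,\bar b)$ becomes positive. If $\lambda$ is small, $\Lambda^-(x,\bar b)$ stays positive.

Choose $x_n$ and $\lambda_n$ in this way. In the setting of Theorem 2, choose $b_n\downarrow\bar b$ with $b_n>\bar b$, so close to $\bar b$ that both inequalities persist. Otherwise take $b_n=b$. By (1), the values of $T$ for these windows converge to that of $(a,\bar b)$. The convergence of the functions (2) follows. ∎

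## 4. The stationary book

### 4.1. Starting from the infinite past

Let $W$ be admissible. Let $U^n$ be the stationary process on $(x_n,b_n)$ given by Lemma 15 and Corollary 13. It is driven by $\mathcal P$ and by additional buy orders at rate $\lambda_n$. We take these sets of additional orders to be independent of $\mathcal P$ and decreasing in $n$.

By symmetry we obtain stationary processes $L^n$ on windows $(a_n,y_n)$, with additional sell orders, where $y_n\uparrow b$ and $a_n\le a$ is nondecreasing. We may assume $x_1<y_1$.

Start all these models empty at time $s$ and let $s\to-\infty$, as in [1] and in Loynes' construction of stationary queues [7]. Lemma 6 and Corollary 13(b) give

$$
L^1_t\le L^2_t\le\cdots\le U^2_t\le U^1_t\qquad\text{for all }t, \tag{6}
$$

where any two terms are compared on the intersection of their windows.

**Proposition 16.** *There is a stationary process $X^\infty$ of books on $W$, driven by $\mathcal P$, with the following property. Almost surely, for all $t$ and all $x,y\in W$, the books $L^n_t$, $U^n_t$ and $X^\infty_t$ agree at $(x,y)$ for all large $n$.*

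*Proof.* Fix $k$ and let $n\ge k$. By (6), the bids of $U^n_t$ above $x_k$ form a decreasing sequence of finite sets. The bids of $L^n_t$ above $x_k$ form an increasing sequence, contained in the bids of $U_t^k$. Both sequences are eventually constant, and by symmetry the same is true of the asks below $y_k$. Restricting the limits to $W$ gives books $L_t\le U_t$ on $W$.

We first show that these books have the same best bid. We have
$$m^-(L^n_t)\le m^-(L_t)\le m^-(U_t)\le m^-(U^n_t).$$
The outer terms are monotone in $n$; call their limits $\underline m$ and $\overline m$. By Lemmas 11 and 15, both limits have distribution function $f$ on $W$, and $f$ is continuous with $f(b)=1$. Since $\underline m\le\overline m$, almost surely

$$
a\vee\underline m=m^-(L_t)=m^-(U_t)=\overline m<b. \tag{7}
$$

The symmetric statement holds for asks. All our processes are constant between the times of one locally finite set of orders, so these identities hold for all $t$ simultaneously.

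Each additional order affects only finitely many $n$. For an order of $\mathcal P$, (7) and its counterpart show that the change it makes to $U^n$ converges vaguely on $W$ to the change prescribed for $U$ by the model on $W$. The same holds for $L^n$ and $L$. So $L$ and $U$ both follow the model on $W$. Since they have the same best bid and best ask, $U_t-L_t$ does not depend on $t$.

Suppose this difference has positive mass at $z\in(x_k,y_k)$. Then at every time, either $U^k$ has a bid at $z$ or $L^k$ has an ask at $z$. By Corollary 13(c), every order in these two books came from $\mathcal P$. Almost surely no two orders of $\mathcal P$ have the same price in $(0,1)$. So at sufficiently early times neither book has an order at $z$, a contradiction.

Thus $L=U$, and we call this process $X^\infty$. By (7), $U^n_t$ has no bid at or above $b$ for large $n$. By symmetry, $L^n_t$ has no ask at or below $a$ for large $n$. The claimed agreement follows. ∎

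**Lemma 17.** *Fix $n$, and let $a_n\le a'\le a$ and $b\le b'\le b_n$. Let $X$ be the model on $(a',b')$, started at time $s$ from a book independent of the later orders. Almost surely, for all large $t$,*
$$L^n_t\le X_t\ \text{ on }(a',y_n),\qquad X_t\le U^n_t\ \text{ on }(x_n,b').$$
*Consequently, for $x,y\in(x_n,y_n)$,*
$$\limsup_{t\to\infty}\mathbf P\{X_t\text{ and }X^\infty_t\text{ do not agree at }(x,y)\}\le\pi_n,$$
*where $\pi_n=\pi_n(x,y)$ does not depend on $X$ and tends to zero as $n\to\infty$.*

*Proof.* Start the model that defines $U^n$ at time $s$, from the finite book consisting of the bids of $X_s$ above $x_n$. It dominates $X$ by Lemma 6, and it eventually equals $U^n$ by Corollary 13(a). The lower bound follows by symmetry.

If both bounds hold and $L^n_t$, $U^n_t$ and $X^\infty_t$ agree at $(x,y)$, then $X_t$ agrees with them too. Let $\pi_n$ be the probability that these three books do not all agree at $(x,y)$. It does not depend on $t$, and it tends to zero by Proposition 16. ∎

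*Proof of Theorem 1.* Suppose there is an invariant law. By Lemma 11, $f(a)\ge0$, so $T\ge D(a)$. If $T=D(z)$ for some $z\in W$, then (2) gives $f(z)=0$, which Lemma 11 excludes. Together with the symmetric argument, this shows that $W$ is admissible.

Conversely, let $W$ be admissible. Lemma 17 with $(a',b')=W$ proves (b). By stationarity, $X^\infty_t$ is then the limit in probability, as $s\to-\infty$, of the book at time $t$ of the model started empty at time $s$. This proves (a), and shows that the law of $X_0^\infty$ is invariant. Uniqueness follows from (b). ∎

*Proof of Theorem 2.* Choose the windows with $0<a_n$, $b_n<1$, $D(a_n)>V$ and $S(b_n)>V$. Fix $n$, and let $\mathcal E_s$ be the event that at all times $t\ge s$ the book $X_t$ has a bid above $a_n$ and an ask below $b_n$. By Lemma 14, $\mathbf P\{\mathcal E_s\}\to1$ as $s\to\infty$.

On $\mathcal E_s$, the best bid and best ask stay in $(a_n,b_n)$ from time $s$ on. So the restriction of $X$ to $(a_n,b_n)$ follows the model on that window, and it contains all bids of $X$ above $a_n$ and all asks below $b_n$. Apply Lemma 17 to that model, and let $s\to\infty$ and then $n\to\infty$. This shows that $X$ merges with $X^\infty$.

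Lemma 14 gives $\limsup D(m^-(X_t))\le V$. On the other hand, at all large times the bids of $X_t$ above $x_n$ are bids of $U^n_t$, which is empty at arbitrarily large times. Hence $\limsup D(m^-(X_t))\ge D(x_n)$, and $D(x_n)\to V$. The claim for $m^+$ follows by symmetry. ∎

### 4.2. Random walks and the ends of the window

For the rest of Section 4, $W$ is critical, and the notation of Section 2 refers to $X^\infty$. Since $f(a)=g(b)=0$, this book has both bids and asks at all times. We write $M(0,t]=-M(t,0]$ for $t<0$.

**Lemma 18.** *The process $M=(M^-,M^+)$ has martingale increments. As $\varepsilon\downarrow0$, the process $B^\varepsilon_t=\varepsilon M(0,t/\varepsilon^2]$ converges in distribution, locally uniformly, to $(B^-,B^+)$. The matrix $\Sigma$ is nonsingular, and $\Sigma_{12}<0$ if limit orders can cross.*

*Proof.* Let $u=M^--M^+$ and $v=(1-q)M^-+qM^+$, so that $M^-=v+qu$ and $M^+=v-(1-q)u$. An order of weight $w$ changes $(u,v)$ by $\pm(1,w-q)$, with the plus sign for a buy order.

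Orders of each type change the book at rate $V$, and by Lemma 7(a) their mean weight is $q$, whatever the book. So $u$ and $v$ are martingales. By Lemma 7(b), their predictable covariations are

$$
d\langle u\rangle=2V\,dt,\qquad d\langle u,v\rangle=0,\qquad d\langle v\rangle=j(m^-,m^+)\,dt. \tag{8}
$$

By Lemma 11, $j$ has mean $\nu>0$. Hence $M(0,1]$ has covariance matrix $\Sigma$, which is nonsingular.

By Theorem 1(a), the increments $M(k,k+1]$ form a stationary ergodic sequence of square-integrable martingale differences. Such a sequence satisfies the functional central limit theorem [2, Section 18]. The oscillation of $M$ within a unit interval is bounded by a Poisson variable, so it does not affect the limit.

Finally, each order contributes $-w(1-w)$ to the covariation of $M^-$ and $M^+$. By (5),
$$\Sigma_{12}=-2\int_a^b\beta(1-\beta)g\,|dD|-2\int_a^b\alpha(1-\alpha)f\,dS.$$
If $S(z)>S(a)$ and $D(z)>D(b)$, the interval $(z,b)$ makes a positive contribution to the first integral. ∎

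Let $x_\eta$ be the largest solution of $D=V-\eta$, and $y_\eta$ the smallest solution of $S=V-\eta$. Then $x_\eta\to a$ and $y_\eta\to b$ as $\eta\downarrow0$. Fix $\eta_0>0$ such that $a<x_\eta<y_\eta<b$ for all $0<\eta\le\eta_0$. We write $F_t(\eta)$, $Z^\pm_\eta$ and so on for the quantities of Section 2 with $(x,y)=(x_\eta,y_\eta)$. Constants $C$ do not depend on $\eta$.

The box counts $A^\pm_\eta$ are Poisson processes of rate $\eta$. So each of $Z^\pm_\eta$ is the sum of a martingale with variance at most $C$ per unit time and the constant drift

$$
-\eta\,\big(\beta(x_\eta)-\alpha(y_\eta)\big)\le-\delta_*\eta. \tag{9}
$$

If a process $Y$ has martingale increments with variance at most $C$ per unit time, then for all $\lambda,r>0$,

$$
\mathbf P\big\{|Y(-s,0]|\ge\lambda(s\vee r)\text{ for some }s\ge0\big\}\le\frac{C'}{\lambda^2r}. \tag{10}
$$

Indeed, on this event the oscillation of $Y$ on $[-2^kr,0]$ is at least $\lambda2^{k-1}r$ for some $k\ge0$. Doob's inequality and a sum over $k$ give (10).

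Since $f(x_\eta)>0$ and $g(y_\eta)>0$, ergodicity shows that Lemma 10(c) applies at all times. By (9) and (10), with $\lambda=\delta_*\eta$ and $r=h/\lambda$, each supremum in that lemma exceeds $h$ with probability at most $C/(\eta h)$. Lemma 8 now yields

$$
\mathbf P\{\max(N^-_0(\eta),N^+_0(\eta))\ge h\}\le\frac{C}{\eta h}\qquad\text{for }h>0,\ 0<\eta\le\eta_0. \tag{11}
$$

*Proof of Theorem 3.* Define $H^{\varepsilon,\pm}$ from $B^\varepsilon$ as $H^\pm$ was defined from $B$. By (10), for $(t,\theta)$ in a compact set, the supremum defining $H^{\varepsilon,\pm}_t(\theta)$ may be restricted to $s\ge-r$, except on an event whose probability tends to zero as $r\to\infty$, uniformly in $\varepsilon$. Lemma 18 therefore shows that $(B^\varepsilon,H^\varepsilon)$ converges to $(B,H)$.

Write $o(1)$ for a term which tends to zero in probability, uniformly for rescaled times in any bounded interval. We will show that for each fixed $\theta$,

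$$
\varepsilon N^\pm_{t/\varepsilon^2}(\varepsilon\theta)=H^{\varepsilon,\pm}_t(\theta)+o(1). \tag{12}
$$

This suffices, since both sides are monotone in $\theta$ and $H$ is continuous.

Let $\eta=\varepsilon\theta$. By the law of large numbers,
$$\varepsilon A^\pm_\eta(s/\varepsilon^2,t/\varepsilon^2]=\theta(t-s)+o(1).$$
Also $\beta(x_\eta)\to1$ and $\alpha(y_\eta)\to0$. By (9) and (10), the suprema in Lemma 10(c) may again be restricted to bounded rescaled times. We obtain

$$
\varepsilon F_{t/\varepsilon^2}(\eta)\le H^{\varepsilon,-}_t(\theta)+o(1),\qquad\varepsilon G_{t/\varepsilon^2}(\eta)\le H^{\varepsilon,+}_t(\theta)+o(1). \tag{13}
$$

By Lemma 8 it follows that

$$
\delta_*\,\varepsilon N^\pm_{t/\varepsilon^2}(\varepsilon\theta)\le\max\big(H^{\varepsilon,-}_t(\theta),H^{\varepsilon,+}_t(\theta)\big)+o(1). \tag{14}
$$

We next show that the error $E$ in (4) is negligible. For any $\theta'>\theta$, at every time,

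$$
E(\varepsilon\theta)\le N^-(\varepsilon\theta')+N^+(\varepsilon\theta')+(1-\beta(x_{\varepsilon\theta'}))N^-(\varepsilon\theta)+\alpha(y_{\varepsilon\theta'})N^+(\varepsilon\theta).
$$

After multiplication by $\varepsilon$, the last two terms are $o(1)$ by (14). The first two are bounded by (14) with $\theta'$ in place of $\theta$. As $\theta'\to\infty$, $H_t^\pm(\theta')$ tends to zero locally uniformly in $t$, almost surely. Hence $\varepsilon E_{t/\varepsilon^2}(\varepsilon\theta)=o(1)$. Together with (4) and (13), this gives the upper bound in (12).

For the lower bound, (5) shows that asks are removed from $[y_\eta,b)$ at mean rate $\int_{y_\eta}^bf\,dS\le\eta$. So $\varepsilon\alpha(y_\eta)R(s/\varepsilon^2,t/\varepsilon^2]=o(1)$. Since $N^-\ge F\ge-E$ at all times, Lemma 10(a) gives

$$
\varepsilon N^-_{t/\varepsilon^2}(\varepsilon\theta)\ge B^{\varepsilon,-}_t-B^{\varepsilon,-}_s-\theta(t-s)-o(1),
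$$

uniformly in $-r\le s\le t$ for bounded $t$. Take the supremum over $s$ and let $r\to\infty$. The bound for $N^+$ follows by symmetry. ∎

*Proof of Theorem 4.* Suppose that the added order has price $x$. It becomes a bid if $m^+(X_0^\infty)>x$. The book then equals $X^\infty$ plus this bid until the first sell order which, in $X^\infty$, acts below $x$. That order removes the added bid. So, up to a null event, $\tau>t$ exactly when $x$ is sheltered on $(0,t]$ in $X^\infty$.

Let $p(\eta,t)$ be the probability that $x_\eta$ is sheltered on $(0,t]$. Any price below a sheltered price is sheltered, so

$$
\mathbf P\{\tau>t\}=\frac1V\int_0^{\eta_0}p(\eta,t)\,d\eta+O(p(\eta_0,t)). \tag{15}
$$

By Lemma 10(b), (9), Chebyshev's inequality and (11),

$$
p(\eta,t)\le\mathbf P\{Z^-_\eta(0,t]\ge-\delta_*\eta t/2\}+2\,\mathbf P\{|F_0(\eta)|\ge\delta_*\eta t/4\}\le\frac{C}{\eta^2t}. \tag{16}
$$

Now let $\varepsilon=t^{-1/2}$ and $\eta=\varepsilon\theta$. The price $x_\eta$ is sheltered if $N^-(\eta)$ stays positive on $[0,t]$. Conversely, if it is sheltered then $F_t-F_0\le Z^-_\eta(0,t]$. The joint convergence in the preceding proof therefore places all limit points of $p(\varepsilon\theta,t)$ between

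$$
\mathbf P\Big\{\min_{0\le s\le1}H^-_s(\theta)>0\Big\}\qquad\text{and}\qquad\mathbf P\{H^-_1(\theta)-H^-_0(\theta)\le B^-_1-\theta\}.
$$

These events say that $H_0^-(\theta)$ is, respectively, greater than and at least $\sup_{0\le s\le1}(\theta s-B^-_s)$. The variable $H_0^-(\theta)$ is exponential with mean $\Sigma_{11}/(2\theta)$, and it is independent of this supremum. So the two probabilities are equal.

Let $\zeta_\theta$ be the hitting time of zero for a standard Brownian motion with drift $-\theta$, started from an exponential variable of rate $2\theta$. By (15), (16), dominated convergence and scaling,

$$
\sqrt t\,\mathbf P\{\tau>t\}\to\frac{\sqrt{\Sigma_{11}}}{V}\,c_0,\qquad c_0=\int_0^\infty\mathbf P\{\zeta_\theta>1\}\,d\theta .
$$

It remains to compute $c_0$. By scaling, $\int_0^\infty\mathbf P\{\zeta_\theta>s\}\,d\theta=c_0s^{-1/2}$. The Laplace transform of Brownian hitting times gives $\mathbf E e^{-\zeta_\theta/2}=2\theta/(\theta+\sqrt{\theta^2+1})$. Integrating the first identity against $e^{-s/2}\,ds$ and substituting $\theta=\sinh\omega$, we find

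$$
c_0\sqrt{2\pi}=2\int_0^\infty\big(1-\mathbf Ee^{-\zeta_\theta/2}\big)\,d\theta=2\int_0^\infty e^{-2\omega}\cosh\omega\,d\omega=\frac43 .
$$

Thus $c_0=\frac23\sqrt{2/\pi}$, as required. ∎

## 5. Finite books on a critical window

Assume the hypotheses of Theorem 5. Let $\Omega$ be the generator of the model on finite books, and let $|X|$ be the number of orders in $X$. We will construct a function of order $|X|^{-\gamma}$ which is superharmonic for large books. Its main term is of the kind used by Varadhan and Williams [11] for Brownian motion in a wedge. We add a corrector, as is usual in averaging arguments, and a term which controls books with many orders far from the ends of the window.

In this section $F$ and $G$ are taken with $(x,y)=(a,b)$, while $F_\eta$ and $G_\eta$ are taken with $(x,y)=(x_\eta,y_\eta)$. By Lemma 7(a),

$$
\Omega F=S(a)\mathbf 1_{\{\text{no bids}\}},\qquad\Omega G=D(b)\mathbf 1_{\{\text{no asks}\}}. \tag{17}
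$$

A book with no bids has $F\le0$, and a book with no asks has $G\le0$. Call a book *two-sided* if it has both bids and asks. By (8), at a two-sided book the jumps of $(F,G)$ have covariance rate

$$
\Sigma+(j-\nu)\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{18}
$$

Let $\Psi=\sum_{\text{bids}}\beta_1-\sum_{\text{asks}}\alpha_1$. By (5), $I_{\beta_1,\alpha_1}(m^+)$ and $J_{\beta_1,\alpha_1}(m^-)$ have the same mean under the invariant law. So the constant in Lemma 7(c) is $-\nu$, and

$$
\Omega\Psi=j-\nu\qquad\text{at two-sided books}. \tag{19}
$$

Finally, let $r=(F_+^4+G_+^4)^{1/4}$, where the subscript denotes the positive part. By Lemma 8, the quantities $r$, $|(F,G)|$ and $|X|$ are within constant factors of each other. All of $F$, $G$, $F_\eta$, $G_\eta$ and $\Psi$ make bounded jumps at a bounded rate.

**Lemma 19.** *There are $\gamma,\chi,c>0$ and a function $\Phi_1$ of order $r^{-\gamma}$ such that, for large $r$, we have $\Omega\Phi_1\le Cr^{-\gamma-1}$, and*
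$$\Omega\Phi_1\le-cr^{-\gamma-2}\qquad\text{whenever }\min(F,G)\ge-\chi r.$$

*Proof.* For $\xi\in\mathbb R^2$, let $(\varrho,\omega)$ be the polar coordinates of $\Sigma^{-1/2}\xi$. Measure the angle from the bisector of the image of the quadrant $[0,\infty)^2$. Near this quadrant let $h(\xi)=\varrho^{-\gamma}\cos(2\gamma\omega)$, where $0<\gamma<1/2$. Extend $h$ to a smooth positive function on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $-\gamma$.

With $\Delta_\Sigma=\frac12\sum_{i,k}\Sigma_{ik}\partial_i\partial_k$, we have
$$\Delta_\Sigma h=-\tfrac32\gamma^2\varrho^{-2}h<0\qquad\text{on the quadrant}.$$
Since $\Sigma_{12}<0$, we have $(\Sigma^{-1})_{12}>0$. So $\partial_i\log\varrho>0$ on the side $\{\xi_i=0\}$ of the quadrant. Also $\nabla\log h=-\gamma\nabla\log\varrho+O(\gamma^2/\varrho)$. We may therefore fix $\gamma$ so small that $\partial_ih<0$ on that side, for $i=1,2$.

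By continuity and homogeneity, there are $\chi,c>0$ such that the following hold at $(F,G)$ whenever $\min(F,G)\ge-\chi r$:

$$
\Delta_\Sigma h\le-2cr^{-\gamma-2},\qquad\partial_1h\le-cr^{-\gamma-1}\ \text{ if }F\le0,\qquad\partial_2h\le-cr^{-\gamma-1}\ \text{ if }G\le0 .
$$

Set
$$\Phi_1=h(F,G)-\tfrac12\Psi\cdot\big((\partial_1+\partial_2)^2h\big)(F,G).$$
Since $\Psi=O(r)$, the second term is $O(r^{-\gamma-1})$. Taylor expansion, with (17), (18) and (19), gives

$$
\Omega\Phi_1=\begin{cases}\Delta_\Sigma h+O(r^{-\gamma-3})&\text{if the book is two-sided},\\ S(a)\,\partial_1h+O(r^{-\gamma-2})&\text{if it has no bids},\\ D(b)\,\partial_2h+O(r^{-\gamma-2})&\text{if it has no asks}.\end{cases}
$$

In the first line, the two terms containing $j-\nu$ have canceled. Both bounds follow. ∎

*Proof of Theorem 5.* Let $\ell=\max(F_\eta,G_\eta)$, so that $0\le\ell\le|X|$ by Lemma 8. The same lemma gives
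$$-F\le\alpha(y_\eta)|X|+\ell/\delta_*,\qquad-G\le(1-\beta(x_\eta))|X|+\ell/\delta_* .$$
We may therefore fix $\eta$ so small that

$$
\min(F,G)<-\chi r\quad\text{implies}\quad\ell\ge\chi\delta_*r/2. \tag{20}
$$

From now on constants may depend on $\eta$.

If $F_\eta>0$, there is a bid above $x_\eta$. Lemma 10(b), applied to a single order, then gives $\Omega F_\eta\le-\delta_*\eta$ by (9) and (17). The symmetric statement holds for $G_\eta$. Hence $Q=(F_\eta)_+^3+(G_\eta)_+^3$ satisfies
$$\Omega Q\le-3\delta_*\eta\,\ell^2+C(1+\ell).$$

Next, $\partial r/\partial F$ vanishes when $F\le0$, and $\partial r/\partial G$ vanishes when $G\le0$. So the drifts in (17) do not contribute to $\Omega(r^{-\gamma-3})$, which is therefore $O(r^{-\gamma-5})$. The jumps of $Q$ are $O(1+\ell^2)$, and those of $r^{-\gamma-3}$ are $O(r^{-\gamma-4})$. Since $\ell=O(r)$, the function $\Phi_2=Qr^{-\gamma-3}$ satisfies

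$$
\Omega\Phi_2\le r^{-\gamma-3}\big(-3\delta_*\eta\,\ell^2+C(1+\ell)\big)\le r^{-\gamma-3}\big(-\delta_*\eta\,\ell^2+C'\big). \tag{21}
$$

Let $\Phi=\Phi_1+K\Phi_2$, where $K$ is a large constant. If $\min(F,G)<-\chi r$, then (20) and (21) give $\Omega\Phi_2\le-c'r^{-\gamma-1}$ for large $r$. By Lemma 19 we can choose $K$ so that $\Omega\Phi\le0$ at such books. At all other large books,
$$\Omega\Phi\le-cr^{-\gamma-2}+KC'r^{-\gamma-3}\le0.$$
So there is $n_0$ such that, for $|X|\ge n_0$, we have $\Omega\Phi\le0$ and $\Phi$ lies between two positive multiples of $|X|^{-\gamma}$.

By optional stopping, for $n>k\ge n_0$, a book of size at least $n$ ever shrinks to size $k$ with probability at most $C(k/n)^\gamma$. A book of size less than $n$ can, within unit time, be emptied and then given $n$ bids, with probability bounded below in terms of $n$ alone. So almost surely the size is at some time at least $n$. Letting $n\to\infty$ shows that $\liminf_{t\to\infty}|X_t|>k$ almost surely. Since $k$ was arbitrary, the theorem follows. ∎
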